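\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\kk}{\overline{\mathbb{F}}_q}
\newcommand{\fd}{\mathcal{F}_d}
\newcommand{\od}{\mathcal{O}_d}
\newcommand{\Lp}{\mathcal{L}_\psi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Wo}{W^\circ}
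\newcommand{\Wb}{\overline{W}}
\newcommand{\pD}{{}^{\mathrm p}\!D}
\newcommand{\pH}{{}^{\mathrm p}\!H}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\USp}{USp}

\begin{document}

\title{Random Matrix Statistics for Artin-Schreier Twists\\ of an Arbitrary L-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We twist a geometrically irreducible pure Galois representation of $\F_q(x)$ by Artin-Schreier characters of large degree, with $q$ odd and fixed. We prove that the $n$-level densities of the zeroes agree with the random unitary matrix model for test functions whose Fourier support has size proportional to $\log q$. The main step is a vanishing theorem for the cohomology of the family, uniform in the representation being twisted. For Artin-Schreier curves given by odd polynomials we obtain symplectic statistics, and a secondary term which contradicts a conjecture of Entin.
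\end{abstract}

\section{Introduction and statement of main results}\label{intro}

Let $q$ be a power of an odd prime $p$ and let $\rho$ be an $\ell$-adic Galois representation of $\F_q(x)$ of rank $r$. We always assume that $\rho$ is ramified at finitely many places, geometrically irreducible and pure of weight $0$. Examples are the trivial representation, Dirichlet characters and the normalised Tate modules of non-isotrivial elliptic curves. By \cite{Laf}, every cuspidal automorphic representation of $\GL_r$ gives an example if its central character has finite order and it stays cuspidal under extension of the constant field.

Fix a nontrivial additive character $\psi$ of $\F_p$. For $d$ prime to $p$, let $\fd$ be the set of $f\in\F_q[x]$ of degree $d$ in which no exponent is divisible by $p$. Together with $\psi$, the Artin-Schreier (A-S) cover $y^p-y=f(x)$ defines a character $\chi_f$ of order $p$. Let $a(\rho)$ be the degree of the Artin conductor of $\rho$ on the affine line. Let $b_x$ be the largest break of $\rho$ at $x\in\PP^1(\kk)$ and put $b(\rho)=\sum_x\lceil b_x\rceil$, so that $b(\rho)=0$ when $\rho$ is tame. If $d>b(\rho)$, then
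$$L(z,\rho\otimes\chi_f)=\det(1-q^{1/2}z\Theta_f),\qquad \Theta_f\in\U(N),\qquad N=r(d-1)+a(\rho).$$

Entin \cite{Ent} proposed, for trivial $\rho$, that $\Theta_f$ behaves like a random unitary matrix as $d\to\infty$ with $q$ fixed. The standard tests of such a model are the $n$-level densities. Let $\phi$ be a continuous integrable function on $\R^n$ whose Fourier transform $\hat\phi(\xi)=\int\phi(t)e^{-2\pi i\xi\cdot t}dt$ is supported in the region
$$|\xi_1|+\dots+|\xi_n|\le A.$$
Put $\phi_N(t)=\sum_{m\in\Z^n}\phi(N(t+m))$. For $\theta\in\R$ and $\Theta\in\U(N)$ with eigenvalues $e^{2\pi i\theta_j}$, define
$$S_{\phi,\theta}(\Theta)=\sum_{j_1,\dots,j_n\text{ distinct}}\phi_N(\theta_{j_1}-\theta,\dots,\theta_{j_n}-\theta).$$
For trivial $\rho$ and $n\le2$ the mean of this statistic is known when $A<2-2/p$ \cite{Ent,EP}. Our main result allows any $\rho$, any $n$ and, for $q$ large enough, any $A$. Angle brackets denote averages.

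\begin{thm}\label{main}
For all $n$ and $r$ there is a constant $C=C(n,r)$ with the following property. If
\begin{equation}\label{range}
d\ge C(1+b(\rho))\qquad\text{and}\qquad (1+A)N\le \frac{d\log q}{C},
\end{equation}
then for every $\theta$
$$\left|\av{S_{\phi,\theta}(\Theta_f)}_{f\in\fd}-\int_{\U(N)}S_{\phi,\theta}(\Theta)\,d\Theta\right|\le C\|\hat\phi\|_\infty\frac{\log^C(3+a(\rho)+b(\rho))}{N}.$$
\end{thm}

For fixed $q$ and $\rho$ we have $N\sim rd$. The admissible support is then proportional to $\log q$ and the error is $O(1/d)$. The constant $C$ does not depend on the conductor of $\rho$, so the theorem also covers thin families. For any $\varepsilon>0$ and $q$ large in terms of $\varepsilon,A,n,r$, twists of degree $d=\varepsilon N$ already give random matrix statistics for every tame $\rho$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] Let $q,\rho,\theta$ vary with $d\to\infty$ in such a way that $r$ is fixed, $b(\rho)=o(d)$ and $N=o(d\log q)$. Then the rescaled zeroes $N(\theta_j-\theta+\Z)$ converge in law to the sine process.
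\item[(ii)] Fix $q\ge q_0(r)$, $\rho$ and $l\ge0$. As $d\to\infty$, the mean number of $\theta_j$ in a closed interval of length $l/N$ is $l+O_r(1/\log q)+o(1)$. In particular the proportion of twists vanishing at a given point is $O_r(1/\log q)+o(1)$.
\item[(iii)] Let $q\ge q_0(2)$. A non-isotrivial elliptic curve over $\F_q(x)$ gains rank in the extension $y^p-y=f(x)$ for a proportion at most $O(1/\log q)+o(1)$ of the $f\in\fd$.
\end{enumerate}
\end{cor}

Theorem \ref{main} rests on a geometric statement which holds for every odd $q$. Let $\Wo$ be the variety of polynomials of degree $d$ with zero constant term. The groups $H^1_c(\A^1_{\kk},\rho\otimes\Lp(f))$ form a local system $V$ of rank $N$ on $\Wo$. A highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$ of $\GL_N$ gives a local system $V_\lambda$. We measure the distance from $\lambda$ to the powers of the determinant by
$$\|\lambda\|=\min_{c\in\Z}\sum_j|\lambda_j-c|.$$

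\begin{thm}\label{van}
There is an absolute constant $C_0$ such that
$$H^i(\Wo_{\kk},V_\lambda)=0\qquad\text{whenever}\quad\|\lambda\|>16i\quad\text{and}\quad d\ge C_0(1+i+b(\rho)).$$
\end{thm}

This range is independent of $p$, of the rank of $\rho$ and of its tame ramification.

Finally take $\rho$ trivial and $d$ odd, and let $\od$ be the set of odd polynomials in $\fd$. Here $\Theta_f\in\USp(d-1)$. Label the angles so that $\theta_{-j}=-\theta_j$, and let $S_\phi$ be the sum of $\phi_N(\theta_{j_1},\dots,\theta_{j_n})$ over indices with distinct absolute values.

\begin{thm}\label{oddthm}
\begin{enumerate}
\item[(i)] For every $n$ there is a constant $C$ such that, if $d\ge C$ and $1+A\le(\log q)/C$, then
$$\av{S_\phi(\Theta_f)}_{f\in\od}=\int_{\USp(d-1)}S_\phi(\Theta)\,d\Theta+O_n(\|\hat\phi\|_\infty/d).$$
\item[(ii)] There are absolute constants $\delta,C>0$ such that for all sufficiently large $q$ and $d$, and all $k\ge1$,
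$$\av{\tr\Theta_f^k}_{f\in\od}=\int_{\USp(d-1)}\tr\Theta^k\,d\Theta+O\left(q^{-k/11}+q^{-(1+|k-d|)/11}+C^kq^{-\delta d}\right).$$
Moreover $\av{\tr\Theta_f^d}_{f\in\od}=q^{-1/2}+O(q^{-3/5})$.
\end{enumerate}
\end{thm}

Conjecture 8.2 of \cite{Ent} predicts the first formula in (ii) with error $O_\varepsilon(q^{-\delta k}+q^{\varepsilon k-\delta d})$. The second formula shows that this fails at $k=d$. The first shows that, for $q\ge q_0(\varepsilon)$, the conjecture becomes true once a term concentrated near $k=d$ is allowed.

We do not prove the full conjecture \cite[Conjecture 4.1]{Ent}, which asks for unrestricted test functions over a fixed field. Corollary \ref{cor}(ii) gives it up to an error $O(1/\log q)$. We also do not treat $p=2$.

Section \ref{related} compares these results with earlier work, and section \ref{back} collects background. Sections \ref{rmm} and \ref{pmain} deduce Theorem \ref{main} from Theorem \ref{van} and a bound for Betti numbers. Theorem \ref{van} is proved in sections \ref{infinity} and \ref{pvan}, the bound for Betti numbers in section \ref{betti}, and Theorem \ref{oddthm} in section \ref{odd}.

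\section{Related work}\label{related}

\subsection{The Artin-Schreier family}

Entin \cite{Ent} computed the 1-level density of $\fd$ for $A<2-2/p$ and the 2-level density for $A<1$. Entin and Pirani \cite{EP} extended the latter to $A<2-2/p$, and computed the 1-level density of $\od$ for $A<1-1/p$. In each case the bound is twice the dimension of the family divided by the number of zeroes, and they identify this as the barrier for the existing methods. Mesoscopic statistics were studied in \cite{BDFLS}.

\subsection{Constant $d$}

For fixed $d$ and $q\to\infty$, the distribution of $\Theta_f$ is governed by a monodromy group. Katz \cite{MMP} computed it for trivial $\rho$, and Sawin \cite{SawW} treated twists of a general $\rho$ by all the characters of given conductor ramified only at infinity. The case $i=0$ of Theorem \ref{van} is a statement of this type.

\subsection{Homological stability}

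Sawin \cite{SawR} showed that the moment conjectures for a closely related family would follow from a vanishing hypothesis for the cohomology of irreducible representations of the monodromy group. For the hyperelliptic ensemble such a programme was carried out by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and by Miller, Patzt, Petersen and Randal-Williams \cite{MPPR}. Wang \cite{Wang} deduced the 1-level density with arbitrary support for large $q$. We take from these papers the strategy of expanding a statistic in irreducible characters and treating small and large weights separately.

The vanishing theorem of \cite{MPPR} comes from the topology of braid groups. That is not available for our family, which is wildly ramified with $p$ fixed and $d$ growing, and our proof of Theorem \ref{van} works entirely in characteristic $p$. One of its steps uses the principle that many independent degenerations without invariants force vanishing in many degrees. For braid groups this principle appears in the work of Ellenberg and Shusterman \cite{ES} and Ma \cite{Ma}. In section \ref{betti} we measure a sheaf by its generic linear sections, as in \cite{SFFK}, and use characteristic cycles to control Betti numbers, as in \cite{SawP}.

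\subsection{Number fields}

Averaging over characters which are highly ramified at infinity is analogous to averaging along the critical line. Theorem \ref{main} is thus a counterpart of the theorem of Rudnick and Sarnak \cite{RS} for cusp forms on $\GL_r$, where the support is limited to $A<2/r$.

\section{Background on Artin-Schreier twists}\label{back}

\subsection{Notation and conventions}

We identify $\Ql$ with $\mathbb{C}$. Cohomology is always taken over $\kk$. In sections \ref{infinity}--\ref{betti} all varieties are over $\kk$ and Tate twists are omitted. We write $D^{\ge a}$ and $\pD^{\ge a}$ for the ordinary and the perverse $t$-structure, and $Y_{(y)}$ for a strict henselisation. The fibre of a map of complexes is its cone shifted by $[-1]$.

The \emph{rank} of a partition is the side of the largest square contained in its diagram. We write $[\alpha,\beta]$ for the highest weight whose positive entries form the partition $\alpha$ and whose negative entries form $-\beta$. The character of highest weight $\lambda$ is $\chi_\lambda$.

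\subsection{The family}

We regard $\rho$ as a middle extension sheaf on $\A^1$. It is lisse on $U=\A^1\setminus S$ for a finite set $S$. Let $W\cong\A^d$ be the space of polynomials of degree at most $d$ with $f(0)=0$, so that $\Wo\subset W$ is the complement of a hyperplane. Let $\ev_x\in W^*$ be evaluation at $x$. Evaluations at up to $d$ distinct nonzero points are linearly independent. Replacing a monomial $c^px^{pk}$ by $cx^k$ does not change $\chi_f$, so averages over $\fd$ and over $\Wo(\F_q)$ agree.

For $d>b(\rho)$ and $f\in\Wo$, all breaks of $\rho\otimes\Lp(f)$ at infinity equal $d$. Hence its cohomology with and without supports coincides and lies in degree 1. It forms the lisse sheaf $V$, which is pure of weight 1 \cite{Del}. The dual $V^\vee$ is obtained in the same way from $\rho^\vee\otimes\Lp(-f)$. We normalise $V$ to have weight 0, so that Frobenius at $f$ has the eigenvalues of $\Theta_f$.

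\subsection{Perverse sheaves and nearby cycles}\label{tools}

We use the following facts from \cite{BBD}. Direct image under an open immersion preserves $\pD^{\ge a}$. Restriction to a subvariety locally defined by $c$ equations sends $\pD^{\ge a}$ to $\pD^{\ge a-c}$. Pullback along a map with fibres of dimension at most $e$ sends $\pD^{\le a}$ to $\pD^{\le a+e}$. Finally, the complement of a linear subspace $L\subset\PP^d$ is covered by $d-\dim L$ affine open sets, so Artin's theorem gives
\begin{equation}\label{lef}
R\Gamma_c(\PP^d\setminus L,K)\in D^{>\dim L}\qquad\text{for }K\in\pD^{\ge d}(\PP^d).
\end{equation}

Given $Y\to B$, a complex $K$ on $Y$ and a point $y$ over $b$, let $\Psi_y(K)$ be the derived direct image of $K$ under $Y_{(y)}\to B_{(b)}$. These complexes make up Deligne's nearby cycles over a general base; see \cite[\S1]{Ill17}. Suppose that $K$ is universally locally acyclic outside a subset which is quasi-finite over $B$. Then $\Psi_y(K)$ commutes with base change \cite[6.1]{Org} and with external products of such complexes \cite[Theorem 2.3]{Ill17}. Over a trait, nearby cycles commute with external products for all complexes, and both nearby and vanishing cycles preserve perversity \cite[\S4]{Ill94}.

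\section{The random matrix model}\label{rmm}

The Haar average of $S_{\phi,\theta}$ tends to $\int\phi(t)\det\left(\frac{\sin\pi(t_j-t_k)}{\pi(t_j-t_k)}\right)dt$ as $N\to\infty$ \cite{KS}. It is the coefficient of the trivial character in the expansion of $S_{\phi,\theta}$. We need to control the other coefficients.

\begin{lem}\label{expand}
Write $S_{\phi,\theta}=\sum_\lambda c_\lambda\chi_\lambda$. There are at most $(N(2AN+1))^n$ nonzero terms. Each satisfies $\sum_j|\lambda_j|\le AN$, and $|\lambda_j|\le n$ for $n<j\le N-n$. For $\lambda\ne0$ we have $c_\lambda=O_n(\|\hat\phi\|_\infty/N)$.
\end{lem}

\begin{proof}
Let $a_\mu$ be the alternant with exponents $\mu$ and let $\delta=(N-1,\dots,0)$, so that $\chi_\lambda=a_{\lambda+\delta}/a_\delta$. Poisson summation gives
$$S_{\phi,\theta}\,a_\delta=N^{-n}\sum_{k\in\Z^n}\hat\phi(k/N)e^{-2\pi i\theta\sum k_l}\sum_{j_1,\dots,j_n\text{ distinct}}a_{\delta+k_1e_{j_1}+\dots+k_ne_{j_n}}.$$
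So the set of entries of $\lambda+\delta$ is obtained from that of $\delta$ by moving at most $n$ elements through a total distance at most $AN$. This proves all but the last assertion. If $\lambda\ne0$, some entry of $\delta$ is missing from $\lambda+\delta$, and its index must be one of the $j_l$. This leaves at most $nN^{n-1}$ tuples $(j_l)$, and each allows at most $n!$ values of $k$.
\end{proof}

\section{Proof of the main results}\label{pmain}

\subsection{Small weights}

Put $\cc=3+a(\rho)+b(\rho)$.

\begin{prop}\label{small}
Let $d\ge100(1+b(\rho))$. Let $\alpha,\beta$ be partitions of rank at most $\kappa$ with $s=|\alpha|+|\beta|\le d/10$. Then for every $c\in\Z$
$$\av{(\det\Theta_f)^c\chi_{[\alpha,\beta]}(\Theta_f)}_{f\in\fd}\ll_{\kappa,r}(\log\cc)^{O_{\kappa,r}(1)}(1+s)^{2\kappa}\exp\left(-\frac{s}{10\log\cc}\right).$$
\end{prop}

\begin{proof}
Let $W'\subset W$ consist of the polynomials of degree at most $d/4$. It is enough to fix $f\in\Wo(\F_q)$ and bound the average over $f+g$ with $g\in W'(\F_q)$.

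We first check that $g\mapsto\det\Theta_{f+g}/\det\Theta_f$ is a character. By the product formula \cite{Lau} it is a product of ratios of local constants. At a finite place $\chi_g$ is unramified, and the ratio is a fixed power of its value at Frobenius. At infinity the ratio is $\varepsilon(\sigma\otimes\chi_f)$ with $\sigma=\rho\otimes\chi_g-\rho$. By a theorem of Deligne and Henniart \cite[\S4]{DH}, there is an element $\gamma$ depending only on $f$ such that $\varepsilon(\sigma\otimes\chi_f)=\det\sigma(\gamma)$ for all virtual $\sigma$ of dimension 0 with breaks less than $d/2$. The ratio at infinity is therefore $\chi_g(\gamma)^r$, and the claim follows.

For a prime $P$ put $X_P=\chi_g(P)$, and let $a(P^j)$ be the trace of $\mathrm{Frob}_P^j$ on the stalk of $\rho\otimes\chi_f$. Note that $X_x=1$. The traces $T_k=\tr\Theta_{f+g}^k$ are given by
$$T_k=-q^{-k/2}\sum_{j\deg P=k}(\deg P)\,a(P^j)X_P^j.$$
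Thus $\chi_{[\alpha,\beta]}(\Theta_{f+g})$ is a polynomial in the $X_P^{\pm1}$, $P\ne x$, and each of its monomials involves primes of total degree at most $s$. Since $2s\le\dim W'$, monomials which are distinct modulo the relations $X_P^p=1$ are distinct characters of $W'(\F_q)$. Up to a factor of modulus one, our average is therefore either zero or a single Fourier coefficient of this polynomial, computed as if the $X_P$ were independent and uniform in $\mu_p$.

To bound all these coefficients we use the Cauchy identity for universal characters \cite{Koi}:
\begin{equation}\label{cauchy}
\sum_{\alpha,\beta}s_\alpha(u)s_\beta(v)\chi_{[\alpha,\beta]}=\exp\sum_{k\ge1}\frac{p_k(u)T_k+p_k(v)\overline{T_k}-p_k(u)p_k(v)}{k}.
\end{equation}
Specialise the power sums to $p_k(u)=u_1^k+\dots+u_\kappa^k-u_{\kappa+1}^k-\dots-u_{2\kappa}^k$, and likewise for $v$. By Giambelli's formula, $s_\alpha$ is a signed sum of at most $\kappa!(1+s)^\kappa$ products of $\kappa$ complete and $\kappa$ elementary symmetric functions. Hence $\chi_{[\alpha,\beta]}$ is a signed sum of $O_\kappa((1+s)^{2\kappa})$ Taylor coefficients of degree $s$ of the right side of \eqref{cauchy}. By Cauchy's estimate, it suffices to bound each Fourier coefficient of that side by a power of $\log\cc$ when all variables have modulus at most $R=\exp(1/(10\log\cc))$. Note that $R\le q^{1/10}$.

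Apart from the last term in the exponent, the right side is an Euler product. Let $\deg P=k$ and $\epsilon_P=(R/\sqrt q)^k$, so that $\sum_P\epsilon_P^3=O(1)$. Since $p\ge3$, the factor at $P\ne x$ has mean
$$1+p_k(u)p_k(v)|a(P)|^2q^{-k}+O(\epsilon_P^3).$$
Its other Fourier coefficients are $O(\epsilon_P)$, and the factor at $x$ is $O(1)$. So every Fourier coefficient of \eqref{cauchy} is
$$\ll\exp\Bigg(O\Bigg(\sum_kR^{2k}\Bigg|q^{-k}\sum_{\deg P=k}|a(P)|^2-\frac1k\Bigg|\Bigg)\Bigg).$$
Deligne's theorem for $\End\rho$, together with the irreducibility of $\rho$, bounds the absolute value by $O_r(\min(1,\cc q^{-k/2})/k)$. Splitting the sum at $k=4\log\cc$ shows that it is $O(1+\log\log\cc)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For large weights we combine Theorem \ref{van} with the following bound, which is proved in section \ref{betti}.

\begin{prop}\label{bettiprop}
Let $d>1+b(\rho)$ and $\lambda=[\alpha,\beta]$, where $\alpha,\beta$ have rank at most $\kappa$. Then
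$$\sum_j\dim H^j_c(\Wo,V_\lambda)\le C(\kappa,r)^{N+|\alpha|+|\beta|}.$$
\end{prop}

By Lemma \ref{expand}, the difference in Theorem \ref{main} equals $\sum_{\lambda\ne0}c_\lambda\av{\chi_\lambda(\Theta_f)}$. For each $\lambda$ that occurs, the minimum defining $\|\lambda\|$ is attained at a median $c$ of the entries, and $|c|\le n$. So $\chi_\lambda=\det^c\chi_{[\alpha,\beta]}$, where $\alpha,\beta$ have rank at most $2n$ and $|\alpha|+|\beta|=\|\lambda\|$. In particular $O_n((1+s)^{8n})$ of the weights have $\|\lambda\|=s$. By Proposition \ref{small}, the weights with $\|\lambda\|\le d/10$ contribute
$$\ll\|\hat\phi\|_\infty(\log\cc)^{O(1)}/N.$$

Now let $\|\lambda\|>d/10$. Theorem \ref{van} for the dual weight and Poincar\'e duality give $H_c^{2d-i}(\Wo,V_\lambda)=0$ for $i\le2\delta d$, where $\delta>0$ is absolute. The trace formula, Deligne's bound and Proposition \ref{bettiprop} then give
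$$\av{\chi_\lambda(\Theta_f)}\ll C(n,r)^{(1+A)N}q^{-\delta d}.$$
If the constant in \eqref{range} is large enough, these weights contribute $O(\|\hat\phi\|_\infty e^{-N})$ in total. This proves Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}

In (i), condition \eqref{range} eventually holds for each $n$ and $A$. Approximating indicators of boxes from above and below by band-limited functions, we see that all correlation measures converge to those of the sine process, which is determined by them.

For (ii), take $n=1$ and $A\asymp_r\log q$, and use Selberg's majorant and minorant of an interval of length $l$. Their integrals are $l\pm1/A$.

For (iii), apply (ii) with $l=0$ to the Tate module. The central values of the twists by the nontrivial powers of $\chi_f$ are Galois conjugate. If they are nonzero, Tate's inequality between the algebraic and the analytic rank shows that the rank does not grow.

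\section{The family near infinity}\label{infinity}

Let $\Wb=\PP^d$ be the projective closure of $W$, with points $[g:u]$ and $f=g/u$. In this section we fix a point $y=[g_0:0]$ with $g_0'\ne0$, and study $V$ on
$$T_y=\Wb_{(y)}\times_{\Wb}\Wo.$$
For $x\in\A^1$ let $\nu_x$ be the order of vanishing of $g_0'$ at $x$, and put $\nu_\infty=d-1-\deg g_0'$. By smooth base change we may replace $\Wb_{(y)}$ by the henselisation of $W\times\A^1$ at $(g_0,0)$, and so treat $g$ and $u$ as independent coordinates.

\subsection{Stationary phase}

Extend $\rho\otimes\Lp(f(x))$ by zero from $W\times\A^1$ to $\Wb\times\PP^1$. The extension by zero of $\Lp(t/u)$ is universally locally acyclic over the $u$-line \cite[1.3.1.2]{Lau}. So our sheaf is universally locally acyclic over $\Wb$, except along $x\in S\cup\{\infty\}$ and along $u=g'(x)=0$. Near $y$ this locus is quasi-finite over $\Wb$. The sheaf vanishes on the fibre over $y$, and proper base change gives a version with parameters of Laumon's stationary phase decomposition:
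\begin{equation}\label{split}
V|_{T_y}=\bigoplus_xV_x,\qquad V_x=\Psi_x(\rho\otimes\Lp(f))[1]\big|_{T_y}.
\end{equation}
Here $x$ runs over $S\cup\{\infty\}$ and the zeroes of $g_0'$. Each $V_x$ is a lisse sheaf, being a summand of $V$.

There is a similar decomposition of $V^\vee$, and the two are dual. Indeed, the identity in $V\otimes V^\vee$ is the class of the diagonal, so its component at $(x,x')$ vanishes for $x\ne x'$. For $x\in U$ we have $V_x=v_x\otimes\rho_x$, where $v_x$ is the corresponding sheaf for trivial $\rho$.

Next we show that $V_x$ depends on few parameters. Let $t$ be the standard local coordinate at $x$. Choose an integer $K_x\ge\lceil b_x\rceil+2$ and put $e_x=2\nu_x+K_x$. The \emph{jet} of $g$ at $x$ is the class of $g$ modulo $t^{e_x}$, or of $t^dg$ if $x=\infty$. Let $J_x$ be the space of polynomials in $t$ of degree less than $e_x$, with zero constant term if $x=0$.

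\begin{lem}\label{jets}
There is a map $r_x:W_{(g_0)}\to(J_x)_{(0)}$ such that $V_x$ is a pullback along $(r_x,u)$. Its differential is the jet map, and $r_x(g)$ is congruent to the jet of $g-g_0$ modulo $t^{K_x}$.
\end{lem}

\begin{proof}
This is Tougeron's finite determinacy argument. Suppose that $x$ is finite, and write $K=K_x$. Let $g$ be any deformation of the germ of $g_0$ over a strictly henselian base. Then $dg/dt$ is a unit times a Weierstrass polynomial $w$ of degree $\nu_x$. Define $r_x(g)$ to be the remainder of $g-g_0$ modulo $w^2t^K$. It has the stated differential and satisfies the stated congruence.

Write $g_0+r_x(g)=g+w^2t^Kc$. By Taylor's formula, the equation $g(t+wt^Kh)=g+w^2t^Kc$ takes the form
$$(\text{unit})\cdot h+t^Kh^2(\cdots)=c.$$
Hensel's lemma gives a solution $h$. At infinity we apply the same construction to $t^{d+1}dg/dt$ and $t^d(g-g_0)$, with the substitution $t\mapsto t(1+wt^Kh)$. In both cases an automorphism $\sigma$ with $\sigma(t)\equiv t\pmod{t^K}$ carries $g$ to the deformation of $g_0$ whose jet is changed by $r_x(g)$.

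We claim that $\sigma^*\rho\cong\rho$. By the local monodromy theorem, inertia acts through the product of $\Z_\ell(1)$ and a finite group whose largest break is $b_x$. Kummer covers are preserved because $\sigma(t)/t$ is a unit. For the finite group we use Krasner's argument. Let $F(t,Y)$ be the Eisenstein polynomial of a uniformiser $\pi$ of the corresponding extension, let $e$ be its degree, and let $i_0$ be the largest lower break. After the substitution $Y=\pi+\pi^{i_0+2}Z$, the polynomial $F(t,Y)$ is divisible by $\pi^{e(b_x+1)+1}$, and modulo $\pi$ the quotient is linear in $Z$. Since $K\ge b_x+2$, the same is true of $F(\sigma(t),Y)$. The latter therefore has a unique root congruent to $\pi$ modulo $\pi^{i_0+2}$. This identifies the two covers, equivariantly by uniqueness.

The claim and base change show that $V_x$ is pulled back from the universal deformation over $J_x\times\A^1$.
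\end{proof}

\begin{lem}\label{morse}
Suppose that $x\in U$ and $\nu_x=1$, or that $x\in S$ and $\nu_x=b_x=0$. Then $V_x$ is the tensor product of $\Lp(c_x(g)/u)$ with a sheaf pulled back from the $u$-line, where $c_x$ is a function with differential $\ev_x$. In the second case $c_x=\ev_x$.
\end{lem}

\begin{proof}
In a suitable local coordinate $t_1$ we have $g=c_x(g)+t_1^2$ in the first case and $g=g(x)+t_1$ in the second. In the second case $t_1/t$ is a unit, so the change of coordinate preserves the tame sheaf $\rho$.
\end{proof}

By the \emph{Milnor fibre} of $J_x$ we mean the geometric generic fibre of $(J_x\times\A^1)_{(0)}\to\A^1_{(0)}$.

\begin{lem}\label{mono}
Let $0\ne x\in U$ and $\nu_x\ge8$. The Zariski closure of the monodromy of $v_x$ on the Milnor fibre of $J_x$ contains $\SL(v_x)$.
\end{lem}

\begin{proof}
Put $e=\nu_x+1$, which is prime to $p$. Write $g_0=h^p+t_1^e$, where $t_1$ is a local coordinate. Consider the deformation
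$$g=t_1^e+\sum_{k<e}a_kt_1^k+h^p-\tau^{p-1}h,\qquad u=\tau^p.$$
By the proof of Lemma \ref{jets}, its nearby cycles are pulled back from $J_x\times\A^1$. The last two terms contribute $(h/\tau)^p-h/\tau$ to $g/u$, so they do not affect $\Lp(g/u)$.

What remains is the family of all polynomials of degree $e$, near the point $[t_1^e:0]$. At that point the only summand in \eqref{split} is the one at $t_1=0$ \cite[\S2]{Lau}. The local system of this family is equivariant for the contracting action of $\mathbb{G}_m$ which gives $a_k$ weight $e-k$ and $u$ weight $e$. Its local monodromy at the origin therefore equals its global monodromy. For odd $p$ and $e\ge9$, the Zariski closure of the global monodromy contains $\SL_{e-1}$ \cite[Theorem 3.8.2]{MMP}.

The fundamental group of the Milnor fibre is a normal subgroup whose quotient is the inertia group of the $u$-line. Every $\ell$-adic image of inertia is virtually abelian, so the closure still contains $\SL_{e-1}$.
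\end{proof}

\subsection{Good points}

There are more summands in \eqref{split} than $W$ has parameters for, so they cannot all vary independently. We show that this causes trouble only in large codimension.

Put $\varepsilon=10^{-4}$ and assume that $2+b(\rho)\le\varepsilon d$. Let $\Sigma$ consist of $\infty$, the points with $b_x>0$, the multiple zeroes of $g_0'$, and the zeroes of $g_0'$ in $S$. Lemma \ref{morse} applies to every summand of \eqref{split} outside $\Sigma$. Take $K_x=\lceil b_x\rceil+2$. We call $g_0$ \emph{good} if $g_0'\neq0$ and the following two conditions hold.
\begin{enumerate}
\item[(a)] $\sum_{x\in\Sigma}\nu_x\le\varepsilon d$. This implies $\sum_{x\in\Sigma}e_x\le8\varepsilon d$.
\item[(b)] No linear form $l+\sum_{k=1}^sm_k\ev_{x_k}$ factors through the jets at $\Sigma$. Here $s>d/100$, the $x_k$ are distinct simple zeroes of $g_0'$, $m_k\in\F_p^\times$, and $l$ is an $\F_p$-linear combination of evaluations at points of $S$.
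\end{enumerate}

\begin{lem}\label{good}
The polynomials which are not good lie in a closed cone of codimension at least $\varepsilon d/3-1$ in $W$.
\end{lem}

\begin{proof}
Suppose that (a) fails or that $g_0'=0$. Then $g_0'$ vanishes on a divisor of degree between $\varepsilon d-2$ and $\varepsilon d$ whose points outside $S\cup\{\infty\}$ have multiplicity at least 2. A finite point of multiplicity $\mu$ imposes $\mu-\lfloor\mu/p\rfloor$ linear conditions, and the point at infinity imposes at least $\mu/2$. These conditions are independent by Hermite interpolation. Subtracting one for each moving point still leaves at least $\mu/3$ for every point. This gives the required codimension.

For (b), let $x_1,\dots,x_s$ be distinct, with $s<d$. Suppose that $\sum c_kg'(x_k)=0$ for all $g\in W$. Then the order of vanishing of $\sum c_k/(x-x_k)$ at infinity, which is at most $s$ unless all $c_k=0$, is divisible by $p$. So the space of such relations has dimension at most $s/p$.

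This has two consequences. First, the fibres of $(x_k)\mapsto\sum m_k\ev_{x_k}$ have dimension at most $s/p$. Second, the equations $g'(x_k)=0$ have rank at least $s-s/p$. When (a) holds, the linear forms which factor through the jets at some possible $\Sigma$ lie in a set of dimension at most $16\varepsilon d$. There are finitely many choices of $l$ and the $m_k$. Hence (b) fails in codimension at least $s-2s/p-16\varepsilon d\ge\varepsilon d$.
\end{proof}

\begin{prop}\label{local}
Let $g_0$ be good, and let $z_1,\dots,z_m\in U\setminus\{0\}$ be distinct points with $\nu_{z_j}\ge8$. Let $E'$ be the local system on $T_y$ attached to an irreducible representation of
$$\prod_j\GL(v_{z_j})\times\prod_{x\notin\{z_1,\dots,z_m\}}\GL(V_x).$$
If this representation is nontrivial on $\kappa$ of the groups $\SL(v_{z_j})$, then $R\Gamma(T_y,E')\in D^{\ge\kappa}$.
\end{prop}

\begin{proof}
By Lemma \ref{morse}, up to a factor from the $u$-line,
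$$E'=\bigotimes_{x\in\Sigma}E_x\otimes\Lp(\vartheta/u),\qquad\vartheta=l+\sum_{k=1}^sm_kc_{x_k}.$$
Here $E_x$ is built from $V_x$, and $l,m_k,x_k$ are as in (b), except that $s$ is arbitrary. We claim that $E'$ is the pullback of an external product over the $u$-line, along a smooth map whose components include the $r_{z_j}$.

If $s>d/100$, then by (b) the map given by $\vartheta$ and the $r_x$ for $x\in\Sigma$ is smooth. The claim follows from Lemma \ref{jets}.

If $s\le d/100$, add the $x_k$ to $\Sigma$, so that $\vartheta=l$ is linear. When $l$ is independent of the jets at $\Sigma$, we conclude as before. Otherwise $l$ is a sum of linear functions of the individual jets. Replace each $K_x$ by $e_x$; then the old jet at $x$ is a function of the new $r_x$. So $\Lp(l/u)$ is a product of rank one factors, which we absorb in the $E_x$. The new $e_x$ still add up to less than $d$, so the map $(r_x)_{x\in\Sigma}$ is smooth. This proves the claim.

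The hyperplane $W\setminus\Wo$ is pulled back from $J_\infty$, and we take the direct image across it in that factor. By smooth base change and the K\"unneth formula, the nearby cycles of $E'$ with respect to $u$ have as stalk a tensor product of cohomologies of Milnor fibres. By Lemma \ref{mono}, at least $\kappa$ of the factors have no $H^0$. So the stalk lies in $D^{\ge\kappa}$. Taking cohomology of the inertia group of the $u$-line gives $R\Gamma(T_y,E')$.
\end{proof}

\section{Proof of Theorem \ref{van}}\label{pvan}

Put $m=16i+1$, $E=V_\lambda$ and $\g=\ssl(V)$. The action of the Lie algebra defines
$$\iota:E\to(\g^\vee)^{\otimes m}\otimes E,\qquad\iota(e)(X_1,\dots,X_m)=X_1\cdots X_me.$$
Let $\xi\in H^i(\Wo,E)$. We will view $\iota\xi$ as a class on the space of polynomials with $m$ pairs of marked points. When $\lambda$ is large, this class can still be detected after most of the pairs have been moved to prescribed positions. On the other hand, it can be computed near polynomials with degenerate critical points at those positions, and there it vanishes.

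\subsection{Marked points}

Let $\cT\subset\g^{\otimes m}$ be the subsheaf of $(V^\vee\otimes V)^{\otimes m}$ on which all $m^2$ contractions vanish. The hypothesis on $\lambda$ is used only in the next lemma.

\begin{lem}\label{alg}
The composite $E\to(\g^\vee)^{\otimes m}\otimes E\to\cT^\vee\otimes E$ is split injective.
\end{lem}

\begin{proof}
The map comes from a map of representations of $\GL_N$ with irreducible source, so we only need it to be nonzero. For $k\le N/2$ let $Y_k$ be a root vector for $e_{N+1-k}-e_k$. These vectors lie in commuting copies of $\ssl_2$. Hence $\prod Y_k^{m_k}$ does not kill the highest weight vector if $m_k\le\lambda_k-\lambda_{N+1-k}$ for all $k$. These bounds add up to $\|\lambda\|\ge m$, so we can arrange $\sum m_k=m$. All traces $\tr Y_k$ and all matrix products $Y_kY_l$ vanish, so $\bigotimes Y_k^{\otimes m_k}$ lies in $\cT$.
\end{proof}

Let $\Delta\subset\A^2$ be the diagonal. Let $\cN$ be the complex $\rho^\vee\boxtimes\rho\to(\Ql)_\Delta$ in degrees 0 and 1 given by the trace. Its Verdier dual, shifted by $[-4]$, is
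$$\cC=\mathrm{cone}\big((\Ql)_\Delta[-2]\to\cA\big),\qquad\cA=\rho\boxtimes\rho^\vee.$$
Let $\cC^0$ be the same complex for trivial $\rho$. It is the direct image of the constant sheaf from $\A^2\setminus\Delta$.

The compactly supported direct image of $\cN\otimes\Lp(f(y)-f(x))$ on $\Wo$ is $\g[-2]$. Dually, the direct image of $\cC\otimes\Lp(f(x)-f(y))$ is $\g^\vee[-2]$. On $\Wo\times\A^{2m}$ put $\Phi=\sum_j(f(x_j)-f(y_j))$. For $J\subset\{1,\dots,m\}$ define
$$\cM_J=(\cC_1\boxtimes\dots\boxtimes\cC_m)\otimes\Lp(\Phi)\otimes E,$$
where $\cC_j=\cC^0$ for $j\in J$ and $\cC_j=\cC$ otherwise. Then
$$H^{2m+i}(\Wo\times\A^{2m},\cM_\emptyset)=H^i(\Wo,(\g^\vee)^{\otimes m}\otimes E).$$

Call a coordinate of a point of $\A^{2m}$ \emph{free} if it lies in $U$ and differs from all the other coordinates. Let $\Omega\subset\A^{2m}$ be the open set on which at most $4i$ coordinates are not free.

\begin{lem}\label{diag}
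\begin{enumerate}
\item[(i)] The direct image of $\cM_J$ under $\Wo\times\Omega\to\Omega$ lies in $\pD^{\ge4m-4i}$.
\item[(ii)] If $\iota\xi$ vanishes on $\Wo\times\Omega$, then $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu:\A^{2m}\to W^*$ be the map $\sum_j(\ev_{y_j}-\ev_{x_j})$. The compactly supported direct image of $\Lp(-\Phi)\otimes E^\vee$ on $\A^{2m}$ is $\mu^*\cP[-2d]$. Here $\cP$ is the Fourier transform of $E^\vee[d]$ extended by zero, so $\cP$ is perverse \cite{Lau}.

A \emph{cluster} is a maximal set of equal coordinates. It has type $(a,b)$ if it contains $a$ of the $x_j$ and $b$ of the $y_j$. A cluster in $U$ is \emph{neutral} if $a\equiv b\pmod p$, and \emph{charged} otherwise. Stratify $\A^{2m}$ by the partition into clusters and the positions of the clusters which lie in $S$. On a stratum, $\mu$ depends only on the charged clusters. As $4m\le d$, it is a quasi-finite function of their positions.

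On $\Omega$ there are at most $2i$ neutral clusters, so $\mu^*\cP\in\pD^{\le2i}$. At most $2i$ of the pairs $(x_j,y_j)$ lie on $\Delta$, so $\cN^{\boxtimes m}\in D^{\le2i}$, also when $\rho$ is replaced by the trivial sheaf in some pairs. The tensor product lies in $\pD^{\le4i}$, and duality gives (i).

For (ii), form the Koszul complex $\cK$ of all contractions. Its term of degree $k$ is a sum over sets of $k$ disjoint pairs $(x_a,y_b)$. The summand is supported where $x_a=y_b$ for these pairs, and is the tensor product of $\rho^\vee$ and $\rho$ over the remaining coordinates. The differential is the signed sum of the trace maps. Keeping only the pairs with $a=b$ gives a map $\cK\to\cN^{\boxtimes m}$. The compactly supported direct image of $\cK\otimes\Lp(-\Phi)$ on $\Wo$ lies in $D^{\ge2m}$, and its cohomology sheaf in degree $2m$ is $\cT$. Hence the inclusion $\cT[-2m]\to\g^{\otimes m}[-2m]$ factors through it.

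Put $Z=\A^{2m}\setminus\Omega$. We will show that
\begin{equation}\label{kos}
H_c^{2d+2m-i}(\Wo\times Z,\cK\otimes\Lp(-\Phi)\otimes E^\vee)=0.
\end{equation}
By duality, a class of degree $2m+i$ supported on $\Wo\times Z$ then maps to zero in $H^i(\Wo,\cT^\vee\otimes E)$. So (ii) follows from Lemma \ref{alg}.

On a stratum, $\cK$ is an external product over the clusters. The factor of type $(a,b)$ lies in degrees at most $\min(a,b)$. For a cluster of type $(a,a)$ in $U$ the last differential is surjective, so the bound improves to $a-1$. For type $(1,1)$ the factor is the trace zero part of $\End\rho$, which has no coinvariants because $\rho$ is irreducible.

We need an estimate for configuration spaces. Take $k$ lisse sheaves on an open set $U'\subset\A^1$, of which $k_0$ have no coinvariants. Then their external product on the space $\Conf_k(U')$ of distinct ordered points has compactly supported cohomology in degrees at most $2k-k_0/2$. This follows by induction: single out one of the $k_0$ sheaves, and note that the complement of $\Conf_k$ in $U'\times\Conf_{k-1}$ is a disjoint union of copies of $\Conf_{k-1}$.

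Now integrate over a stratum: first the clusters of type $(1,1)$, then the other neutral clusters, and last the charged ones. On the space of charged clusters the pullback of $\cP$ lies in $\pD^{\le0}$, so each of them adds at most 1 to the degree. The top degree is thus at most $2d$ plus the following contributions.
\begin{center}
\begin{tabular}{ll}
cluster & contribution\\ \hline
charged & $1+\min(a,b)$\\
neutral, $a\ne b$ & $2+\min(a,b)$\\
neutral, $a=b\ge2$ & $a+1$\\
neutral, $a=b=1$ & $3/2$\\
in $S$ & $\min(a,b)$
\end{tabular}
\end{center}
A free coordinate contributes 1. Every other cluster contributes at most $3(a+b)/4$; in the second line this uses $|a-b|\ge p\ge3$. On $Z$ more than $4i$ coordinates are not free, so the top degree is less than $2d+2m-i$. This proves \eqref{kos}.
\end{proof}

\subsection{Fixing the marked points}

Let $Q=\PP^1\times\PP^1$ and $Q'=U^2\setminus\Delta$. For $z\in U$ put $w=(z,z)$. On $Q_{(w)}$ the sheaf $\cA$ is constant with value $\End\rho_z$, and $\frac1r\tr$ defines a map $\cC\to\cC^0$. The next lemma says that restricting to $w$ and taking the trace loses nothing in the lowest degree.

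\begin{lem}\label{pair}
Let $Y$ be a variety and let $K,K^0\in\pD^{\ge a}(Q\times Y)$, with $K=\cA\otimes K^0$ on $Q'\times Y$. Suppose given a map $K\to K^0$ on $Q_{(w)}\times Y$ which equals $\frac1r\tr\otimes1$ over $Q'$. Then $K^0|_{w\times Y}\in\pD^{\ge a-2}$, and the fibre of
$$R\pr_{Y*}K\to K^0|_{w\times Y}$$
lies in $\pD^{\ge a-1}$.
\end{lem}

\begin{proof}
Both sides lie in $\pD^{\ge a-2}$. So we must show that the map is injective on $\cQ=\pH^{a-2}R\pr_{Y*}K$.

By \cite[4.2.6]{BBD}, $\pr_Y^*\cQ[2]$ embeds in $\pH^aK$. Over $Q'$ this gives a map $\cA^\vee[2]\boxtimes\cQ\to\pH^aK^0$. Since $\cA$ is irreducible on $Q'$, its kernel is $\cA^\vee[2]\boxtimes\cQ_1$ for some $\cQ_1\subset\cQ$. Then $\pr_Y^*\cQ_1[2]$ maps to zero in $\pH^aK$ over $Q'$, so $\cQ_1=0$.

Now take the direct image from $Q'\times Y$, restrict to $w\times Y$, and shift by $[-2]$. This functor is left $t$-exact. It embeds $\cA_w^\vee\otimes\cQ$ in the lowest perverse cohomology of the result of applying it to $K^0$. The restriction of this embedding to $\frac1r\tr\otimes\cQ$ factors through our map, which is therefore injective on $\cQ$.
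\end{proof}

Choose distinct $z_1,\dots,z_m\in U\setminus\{0\}$ and put $w_j=(z_j,z_j)$. Let $Q_J\subset Q^m$ be the subvariety on which the $j$-th component equals $w_j$ for every $j\in J$. Let $\overline\cM_J$ and $\overline\cM_J^\Omega$ be the direct images of $\cM_J$ on $\Wb\times Q^m$, taken from $\Wo\times\A^{2m}$ and from $\Wo\times\Omega$ respectively. Define
$$X(J)=R\Gamma(\Wb\times Q_J,\overline\cM_J),\qquad X_\Omega(J)=R\Gamma(\Wb\times Q_J,\overline\cM^\Omega_J).$$
Restriction followed by the trace gives maps $X(J)\to X(J')$ for $J\subset J'$. The operations for different indices take place in different factors, so they form a commutative cube. The same holds for $X_\Omega$, and there is a map of cubes $X\to X_\Omega$. Our class $\iota\xi$ lies in $H^{2m+i}X(\emptyset)$.

For any such cube, write $\lim X$ for the homotopy limit of the $X(J)$ over the sets with $|J^c|\le5i$. If these $X(J)$ all lie in $D^{\ge a}$, then so does $\lim X$. Let $F(J)$ be the total fibre of the face $\{J'\supset J\}$. The cube is an iterated extension of the cubes which equal $F(J)$ on the subsets of $J$ and vanish elsewhere. Hence the fibre of $X(\emptyset)\to\lim X$ is an iterated extension of the $F(J)$ with $|J^c|>5i$.

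\begin{prop}\label{detect}
If $\iota\xi$ maps to zero in $H^{2m+i}(\lim X)$, then $\xi=0$.
\end{prop}

\begin{proof}
Since $\Wb$ is proper, we can compute $X_\Omega$ after pushing forward to $Q^m$. By Lemma \ref{diag}(i), the resulting complexes lie in $\pD^{\ge4m-4i}$. The total fibre $F(J)$ of $X_\Omega$ is obtained by eliminating the factors of $Q^m$ one at a time. For $j\in J$ we restrict to $w_j$, and for $j\notin J$ we take the fibre in Lemma \ref{pair}. By the projection formula, each step preserves the hypotheses of that lemma for the remaining factors. Therefore
$$F(J)\in D^{\ge4m-4i-2|J|-|J^c|}=D^{\ge2m-4i+|J^c|}.$$
For $|J^c|>5i$ this bound exceeds $2m+i$. So $X_\Omega(\emptyset)\to\lim X_\Omega$ is injective on $H^{2m+i}$. It follows that $\iota\xi$ vanishes on $\Wo\times\Omega$, and Lemma \ref{diag}(ii) applies.
\end{proof}

\subsection{Restriction to degenerate polynomials}

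The polynomials $g$ for which $\prod_j(x-z_j)^8$ divides $g'$ form a subspace of $W$ of codimension at most $8m$. Let $L\subset\{u=0\}$ be a general linear subspace of dimension $2m+i$ in its projectivisation. If $C_0$ is large enough, Lemma \ref{good} shows that every point of $L$ is good. Put
$$X_L(J)=R\Gamma(L\times Q_J,\overline\cM_J).$$

Let $G_J$ be the direct image on $\Wb$ of the restriction of $\overline\cM_J$ to $\Wb\times Q_J$. Then $X(J)=R\Gamma(\Wb,G_J)$ and $X_L(J)=R\Gamma(L,G_J)$. To compute $G_J$ we may first integrate out the pairs in $J^c$. This leaves a lisse sheaf on $\Wo\times(\A^2\setminus\Delta)^J$, placed in degree $2|J^c|$. We then take its direct image on $\Wb\times Q^J$ and restrict to a subvariety of codimension $2|J|$. So $G_J\in\pD^{\ge d}$. By \eqref{lef}, the fibre of $X(J)\to X_L(J)$ lies in $D^{>2m+i}$. Consequently
\begin{equation}\label{inj}
H^{2m+i}(\lim X)\to H^{2m+i}(\lim X_L)\quad\text{is injective}.
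\end{equation}

Let $T=L\overleftarrow{\times}_{\Wb}\Wo$ be the oriented product \cite[\S1]{Ill17}, which plays the role of a punctured tubular neighbourhood of $L$. It maps to both $L$ and $\Wo$. The direct image on $L$ of a sheaf on $T$ has stalk $R\Gamma(T_y,-)$ at $y$. Nearby cycles along the section $x=z_j$ define a sheaf $v_j$ on $T$ which restricts to $v_{z_j}$ on each $T_y$.

As usual we work on $T$ with lattices modulo powers of $\ell$ and pass to the limit. This is harmless here. Over each of the finitely many strata of $L$ on which the $\nu_{z_j}$ are constant, all the sheaves below are direct summands of pullbacks of lisse sheaves on $\Wo$.

By the K\"unneth formula of section \ref{tools}, the nearby cycles of $\cC^0\otimes\Lp(f(x)-f(y))$ at $w_j$ are concentrated in degree 2. On each $T_y$ they equal $v_j\otimes v_j^\vee$ modulo the identity, which is $\ssl(v_j)^\vee$. A second application of the K\"unneth formula gives
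$$X_L(J)=R\Gamma(T,\cH_J)[-2m],\qquad\cH_J=\bigotimes_{j\in J}\ssl(v_j)^\vee\otimes\bigotimes_{j\notin J}\g^\vee\otimes E.$$
Up to scalars, the maps of the cube are dual to the inclusions $\ssl(v_j)\otimes1\subset\g$ given by \eqref{split}.

Let $E_J\subset\cH_J$ be the image of the composite $E\to\cH_\emptyset\to\cH_J$. These sheaves form a subcube, and the image of $\iota\xi$ in $\lim X_L$ comes from $H^i(\lim R\Gamma(T,E_J))$.

\begin{lem}\label{kill}
We have $R\Gamma(T,E_J)\in D^{\ge|J|-2|J^c|}$.
\end{lem}

\begin{proof}
It suffices to prove this on each $T_y$. There the map $E\to\cH_J$ records the vectors $X_1\cdots X_me$, with $X_j\in\ssl(v_j)$ for $j\in J$ and $X_j\in\g$ otherwise. It is equivariant for the group in Proposition \ref{local}.

Suppose that $e$ is fixed by $\SL(v_l)$ for more than $2|J^c|$ indices $l\in J$. We claim that $e$ maps to zero. By multilinearity we may assume that each $X_j$ with $j\notin J$ lies in a single block $\Hom(V_x,V_{x'})$. Such an $X_j$ commutes with all but at most two of the $\ssl(v_l)$. So for one of our indices $l$ the factor $X_l$ commutes with all the others. Moving it to the right kills $e$.

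Hence every constituent of $E_J$ is nontrivial on at least $|J|-2|J^c|$ of the groups $\SL(v_l)$, and Proposition \ref{local} applies.
\end{proof}

If $|J^c|\le5i$, then $|J|-2|J^c|\ge m-15i=i+1$. So $H^i(\lim R\Gamma(T,E_J))=0$, and $\iota\xi$ maps to zero in $\lim X_L$. By \eqref{inj} and Proposition \ref{detect} we get $\xi=0$. This proves Theorem \ref{van}.

\section{Betti numbers}\label{betti}

The general bounds of \cite{SFFK} grow faster than exponentially with the dimension, so we give a direct proof of Proposition \ref{bettiprop}.

\subsection{Hyperplane sections}

Let $\cP$ be a perverse sheaf on a projective space, and let $\Lambda_j$ be a general linear subspace of codimension $j$. Put
$$\chi_j(\cP)=(-1)^j\chi(\Lambda_j,\cP),\qquad\gamma_j=\chi_j+2\chi_{j+1}+\chi_{j+2},\qquad c(\cP)=\sum_{j\ge0}\gamma_j(\cP).$$
Let $H,H'$ be general hyperplanes. By Beilinson's basic lemma \cite[3.3]{Bei}, the cohomology of $\cP[-j]$ on $\Lambda_j\setminus H'$ relative to $H$ is concentrated in degree 0. Its dimension is $\gamma_j(\cP)$. So each $\gamma_j$ is nonnegative and additive in exact sequences. For a complex $K$ put $c(K)=\sum_kc(\pH^kK)$.

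\begin{lem}\label{hyper}
\begin{enumerate}
\item[(i)] If the support of $K$ has dimension at most $D$, then the sum of the Betti numbers of $K$ is at most $(D+1)c(K)$.
\item[(ii)] For every hyperplane $H$, general or not, $c(K|_H)\le2c(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $K=\cP$ is perverse. For (i), let $b_c(\cP)$ be the sum of the compactly supported Betti numbers on the complement of a general hyperplane. The Gysin sequence for a second general hyperplane $H'$ gives $b_c(\cP)\le\gamma_0(\cP)+b_c(\cP|_{H'})$. By induction $b_c(\cP)\le c(\cP)$. Summing over the strata of a general flag gives (i).

For (ii), the restriction $\cP|_H$ has perverse cohomology only in degrees 0 and $-1$. The first is a quotient of $\cP$. It remains to bound $c(\cQ)$ for $\cQ=\pH^{-1}(\cP|_H)$.

Let $H_t$ be the pencil through $H_0=H$ and a general hyperplane $H_\infty$. Let $\Psi$ be the nearby cycles at $t=0$ of the family $\cP|_{H_t}[-1]$; this is a perverse sheaf on $H$. Away from $H_\infty$ it is the sheaf of nearby cycles of $\cP$ for the function $t$. There it contains $\cQ$, because the vanishing cycles are perverse. No constituent of $\cQ$ is supported on $H_\infty$, so $c(\cQ)\le c(\Psi)$.

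Now $\gamma_j$ is the generic rank of an integral transform to the variety of $(j+2)$-tuples of independent hyperplanes. On Grothendieck groups this transform is a signed sum of four functors, each a smooth pullback followed by a proper direct image. It therefore commutes with nearby cycles. By the basic lemma, it sends a perverse sheaf to a class which is generically that of a local system. The generic rank of the nearby cycles of a local system is at most the rank of the local system. Thus
$$\gamma_j(\Psi)\le\gamma_j(\cP|_{H_t}[-1])=\gamma_{j+1}(\cP)$$
for generic $t$, and $c(\Psi)\le c(\cP)$.
\end{proof}

\subsection{Symmetric powers}

For a complex $K$ on $\PP^1$, let $K^{(a)}$ be the $S_a$-invariant part of the direct image of $K^{\boxtimes a}$ on $\Sym^a\PP^1=\PP^a$. Let $G$ be a sheaf on $\PP^1$ of generic rank $r$, with quasi-unipotent local monodromy and no punctual sections. Then $G^{(a)}[a]$ and $(G[1])^{(a)}$ are perverse. Put
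$$G_0=\Ql^{\,r}\oplus\bigoplus_x(\Ql)_x[-1]^{\oplus a_x},\qquad a_x=r-\dim G_x+\mathrm{Swan}_xG.$$

We use Saito's characteristic cycle \cite{Sai}, which is extended to $\ell$-adic coefficients in \cite{UYZ}. It is \'etale local and compatible with external products \cite{Sai2}. It determines the Euler characteristics of general linear sections \cite[Theorems 7.6 and 7.13]{Sai}.

\begin{lem}\label{ccl}
For $e\in\{0,1\}$, the complexes $(G[e])^{(a)}$ and $(G_0[e])^{(a)}$ have the same characteristic cycle.
\end{lem}

\begin{proof}
We use induction on $a$, for all $G$ at once. Near a divisor with at least two distinct points, both complexes are \'etale locally external products of smaller symmetric powers. Near $a\cdot x$, with $G$ lisse at $x$, they are locally isomorphic. So the difference of the cycles is a combination of the cotangent fibres at the points $a\cdot x$ with $x$ singular. Its coefficient $\delta(G,x)$ depends only on the restriction of $G$ to $\PP^1_{(x)}$.

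The Euler characteristic of $K^{(a)}$ depends only on that of $K$, and $\chi(G)=\chi(G_0)$. The index formula therefore gives $\sum_x\delta(G,x)=0$.

By the Katz-Gabber theorem \cite{KG}, any given local sheaf occurs at 0 in some $G$ which is lisse on $\mathbb{G}_m$ and tame at infinity. We take $G_\infty=0$. Then $\delta(G,0)+\delta(G,\infty)=0$. Pull $G$ back by $x\mapsto1-x^k$, where $k>1$ is prime to $p$ and congruent to 1 modulo the order of the semisimple part of the monodromy at infinity. The pullback has $k$ copies of the singularity at 0 and the same singularity at infinity. Hence $k\delta(G,0)+\delta(G,\infty)=0$, and so $\delta(G,0)=0$.
\end{proof}

Take such sheaves $G_1,\dots,G_k$ of rank $r$ and shifts $e_l\in\{0,1\}$, and put $\sigma_l=(-1)^{e_l}$. For $\mathbf a=(a_1,\dots,a_k)$ let $K_{\mathbf a}$ be the external product of the $(G_l[e_l])^{(a_l)}$. We regard it as a complex on projective space through the Segre embedding of $\prod_l\PP^{a_l}$.

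\begin{lem}\label{euler}
With $w=\sum_l\sigma_lrt_l/(1-t_l)$, we have
$$\sum_{\mathbf a}\chi(\Lambda_j,K_{\mathbf a})\,\mathbf t^{\mathbf a}=\left(\frac w{1+w}\right)^j\prod_l(1-t_l)^{-\sigma_l\chi(G_l)}.$$
\end{lem}

\begin{proof}
By Lemma \ref{ccl} we may replace each $G_l$ by $(G_l)_0$. In the Grothendieck group, $\sum_aK^{(a)}t^a$ turns direct sums into convolutions and the shift into the convolution inverse. So $K_{\mathbf a}$ is an integral combination of direct images of constant sheaves on products $Y$ of projective spaces, under maps given by adding divisors.

The differential of the addition map at a tuple of divisors has rank equal to the degree of their least common multiple. So the locus on which it has rank $s$ has dimension at most $s$. The dimension count in Bertini's theorem then shows that the preimage of $\Lambda_j$ in $Y$ is a smooth complete intersection. Its Euler characteristic is $\int_Yc(TY)(H/(1+H))^j$, where $H$ is the hyperplane class.

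The expression $\int_Yc(TY)e^{\tau H}$ is multiplicative in $Y$, and
$$\sum_bt^b\int_{\PP^b}(1+H)^{b+1}e^{\tau H}=(1-t)^{-2}e^{\tau t/(1-t)}.$$
A skyscraper sheaf contributes $(1-t)^{-1}$. For $K_{\mathbf a}$ the generating function of this expression is therefore $e^{\tau w}\prod_l(1-t_l)^{-\sigma_l\chi(G_l)}$. Comparing powers of $\tau$ shows that $H$ may be replaced by $w$, which gives the formula.
\end{proof}

\subsection{Proof of Proposition \ref{bettiprop}}

Put $a=|\alpha|+|\beta|$; we may assume $a>0$. By Pieri's rule, $V_\lambda$ is a summand of a tensor product $E$ of $k\le4\kappa$ symmetric and exterior powers of $V$ and $V^\vee$, of degrees $a_l$ with $\sum a_l=a$. Let $G_l$ be $\rho$ or $\rho^\vee$ accordingly, extended by zero at infinity. Take $e_l=1$ for a symmetric power and $e_l=0$ for an exterior power. Then $K_{\mathbf a}$ is a shifted perverse sheaf, supported on tuples of monic polynomials $h_l$.

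Up to shift, $E$ is the compactly supported direct image of
$$K_{\mathbf a}\otimes\Lp\Big(\sum_l\pm\sum_{h_l(x)=0}f(x)\Big).$$
Integrating over $f\in W$ instead restricts $K_{\mathbf a}$ to the locus where the first $d$ signed power sums of the roots vanish. These conditions say that $d$ coefficients of the polynomial
$$\Big(\sum_l\pm\big(xh_l'/h_l-a_l\big)\Big)\prod_lh_l$$
vanish. The coefficients are multilinear in the $h_l$, so they define hyperplane sections of the Segre variety. The same applies to $W\setminus\Wo$, with $d-1$ conditions. By Lemma \ref{hyper},
$$\sum_j\dim H^j_c(\Wo,E)\le2^{d+1}(a+1)\,c(K_{\mathbf a}).$$

We have $|\chi(G_l)|\le N+2r\le3N$. For $|t_l|=1/(5rk)$ we have $|w|\le1/4$, and the product in Lemma \ref{euler} has modulus at most $e^N$. Cauchy's estimate gives $|\chi(\Lambda_j,K_{\mathbf a})|\le3^{-j}e^N(5rk)^a$. Thus $c(K_{\mathbf a})\le6e^N(5rk)^a$. Since $d\le N+1$, the proposition follows.

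\section{A-S family with odd polynomials}\label{odd}

In this section $\rho$ is trivial and $d$ is odd. We now let $W$ denote the space of odd polynomials of degree at most $d$, which has dimension $(d+1)/2$. The involution $x\mapsto-x$ and the cup product give a symplectic form on $V$. For a partition $\lambda$ with at most $N/2$ parts, $V_\lambda$ and $\chi_\lambda$ refer to the irreducible representation of $\Sp_N$.

\subsection{Large weights}

\begin{prop}\label{oddvan}
There is an absolute constant $C_0$ such that $H^i(\Wo,V_\lambda)=0$ for $|\lambda|>16i$ and $d\ge C_0(1+i)$. If $\lambda$ has rank at most $\kappa$, then $\sum_j\dim H_c^j(\Wo,V_\lambda)\le C(\kappa)^{d+|\lambda|}$.
\end{prop}

\begin{proof}
We follow sections \ref{infinity}--\ref{betti} with $S=\{0\}$, reading $\dim W$ for $d$ wherever $d$ denotes a dimension. The following changes are needed.

\emph{Section \ref{infinity}.} The form identifies $V_{-x}$ with $V_x^\vee$. So we take one point from each pair $\pm x$, and use the symplectic groups of $V_0$ and $V_\infty$ in Proposition \ref{local}. At 0 and $\infty$ the Weierstrass polynomial is even, so $r_x$ takes values in the jets of odd functions, and we let $J_x$ be the space of these. The jets are independent as long as $2\sum e_x\le d$: interpolate symmetric data and take the odd part.

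In Lemma \ref{good}, vanishing to order $\mu$ at 0 or $\infty$ imposes at least $\mu/4-1$ conditions. A relation $\sum_{k\le s}c_kg'(x_k)=0$ forces the order at infinity of
$$\sum_kc_k\left(\frac1{x-x_k}+\frac1{x+x_k}\right)$$
to be an odd multiple of $p$ smaller than $2s$. So the relations have dimension at most $s/p+1$. The polynomials which are not good still have codimension at least $\varepsilon d/4-O(1)$.

\emph{Section \ref{pvan}.} An element $X\in\End V$ acts on $E$ through $X-X^\dagger\in\mathfrak{sp}(V)$, where $\dagger$ is the adjoint. This defines $\iota$ by the same formula. Let $\cT\subset V^{\otimes2m}$ be the kernel of all contractions with the symplectic form. In Lemma \ref{alg} take for $Y_k$ the root vector of $-2e_k$, with $m_k\le\lambda_k$. The $Y_k$ are squares of vectors in one Lagrangian subspace, so their tensor products lie in $\cT$.

In the complex $\cK$ we also allow the pairs $x_a=-x_b$ and $y_a=-y_b$. Clusters are taken up to sign. A cluster at $\pm z\neq0$ has type $(a,b)$ if $a$ of the numbers $x_j,-y_j$ equal $z$ and $b$ of them equal $-z$. Its factor in $\cK$ is the same as before. A cluster at 0 contributes at most half its size. So the proof of Lemma \ref{diag} is unchanged.

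We choose the $z_j$ distinct up to sign. Then $\ssl(v_j)$ acts on $E$ through its action on $V_{z_j}\oplus V_{-z_j}$. Each block of $\End V$ again commutes with all but at most two of these algebras, so Lemma \ref{kill} holds.

\emph{Section \ref{betti}.} The sheaf $V_\lambda$ is a summand of the Schur functor of $V$ for the same partition. With $h=\prod_lh_l$, the vanishing of the odd power sums amounts to the vanishing of the leading coefficients of $h'(x)h(-x)+h'(-x)h(x)$. These are hyperplane sections for the embedding by $\mathcal O(2,\dots,2)$. For this embedding Lemma \ref{euler} holds with $2w$ in place of $w$, and we take $|t_l|=1/(10k)$.
\end{proof}

As in section \ref{pmain}, we obtain an absolute $\delta>0$ such that, for large $d$ and $\lambda$ of rank at most $\kappa$,
\begin{equation}\label{oddlarge}
\av{\chi_\lambda(\Theta_f)}_{f\in\od}\ll C(\kappa)^{d+|\lambda|}q^{-2\delta d}\qquad(|\lambda|>d/10).
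\end{equation}

\subsection{Small weights}

\begin{lem}\label{oddsmall}
If $\lambda$ has rank at most $\kappa$ and $|\lambda|\le d/10$, then
$$\av{\chi_\lambda(\Theta_f)}_{f\in\od}\ll_\kappa(1+|\lambda|)^\kappa q^{-|\lambda|/10}.$$
For $d\ge50$ this average equals $-q^{-1/2}$ when $\lambda=(1)$, and is $O(1/q)$ when $\lambda=(2,1)$ or $(3,1,1)$.
\end{lem}

\begin{proof}
Let $P^-$ be the monic multiple of $P(-x)$. As in Proposition \ref{small}, we may treat the $X_P=\chi_f(P)$ as independent and uniform in $\mu_p$, subject to $X_{P^-}=X_P^{-1}$. In particular $X_P=1$ when $P=P^-$. In place of \eqref{cauchy} we use Littlewood's identity
$$\sum_\lambda s_\lambda(u)\chi_\lambda=\exp\sum_{k\ge1}\left(\frac{p_kT_k}{k}-\frac{p_k^2-p_{2k}}{2k}\right),\qquad p_k=p_k(u).$$

Let the variables have modulus at most $R=q^{1/10}$. There are $q^k/2k+O(q^{k/2})$ pairs $P\ne P^-$ of degree $k$. The Euler factor of each pair has mean $1+p_k^2q^{-k}+O(\epsilon_P^3)$. There are $q^k/2k+O(q^{k/2})$ primes $P=P^-$ of degree $2k$, and each has the factor $1-p_{2k}q^{-k}+O(\epsilon_P^2)$. The only remaining prime is $x$. The main terms cancel against the last term in the exponent, so the mean of the right side is $O_\kappa(1)$. Cauchy's estimate gives the first assertion.

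In degrees at most 5, the same computation shows that the mean of the right side is
$$1-q^{-1/2}\left(s_{(1)}+\mathbf 1_{p=3}\,s_{(1,1,1)}\right)+O(1/q).$$
The term $s_{(1)}$ comes from the prime $x$, and $s_{(1,1,1)}$ from the cubes of linear primes. This gives the bounds for $(2,1)$ and $(3,1,1)$. For $\lambda=(1)$ only the prime $x$ contributes.
\end{proof}

\subsection{Proof of Theorem \ref{oddthm}}

Put $g=N/2=(d-1)/2$. In the Weyl character formula for $\Sp_N$, the weight $\lambda$ corresponds to the set of entries of $\lambda+(g,\dots,1)$. The proof of Lemma \ref{expand} shows that the weights occurring in $S_\phi$ have rank at most $n$ and size at most $AN$. It also shows that there are $O_n((N(2AN+1))^n)$ of them, and that the nontrivial ones have coefficient $O_n(\|\hat\phi\|_\infty/N)$. Part (i) now follows from \eqref{oddlarge} and Lemma \ref{oddsmall}.

For (ii), multiplying the Weyl denominator by $\tr\Theta^k$ replaces one entry $j\in\{1,\dots,g\}$ by $j\pm k$. So $\tr\Theta^k$ is a signed sum of the following characters:
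\begin{enumerate}
\item[(1)] the trivial character, when $k=2j$;
\item[(2)] at most $\min(k,g)$ hooks of size $k$;
\item[(3)] one hook of size $k-2j$ for each $j\le\min(g,k-g-1)$.
\end{enumerate}
The first is the Haar average. The hooks in (3) have distinct sizes, all at least $1+|k-d|$. Summing the bounds of Lemma \ref{oddsmall} and \eqref{oddlarge} gives the first formula in (ii).

When $k=d$, the hooks in (3) are $(a,1^{a-1})$ for $1\le a\le g$. The hook $(1)$ arises from replacing $g$ by $-(g+1)$, so it has coefficient $-1$ and contributes $q^{-1/2}$. The hooks with $a=2,3$ contribute $O(1/q)$. All the remaining characters have size at least 7, and together they contribute $O(q^{-3/5})$ once $q$ and $d$ are large. This completes the proof.

{\bf Remark.} Rudnick \cite{Rud} found a secondary term of the same nature in the hyperelliptic ensemble. There it occurs at $k=2g$ and has size $1/q$. In the family $\od$ it is larger, because every $\chi_f$ is trivial at the prime $x$.

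\end{document}
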